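# Exact arities of correspondences between coupling-based and codensity liftings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Humeau, Petrişan and Rot gave a grammar of functors whose coupling-based liftings are codensity liftings. Over $[0,1]$, we treat the grammar obtained by nesting products, coproducts, powersets and distributions arbitrarily, with any homogeneous modality on distributions. For every expression we determine the least arity of modalities needed for a codensity presentation, and we give the modalities explicitly when this arity is finite. On distributions, only the multiples of expectation and of maximum have finite arity among homogeneous modalities. We also prove a converse to the product construction of Humeau, Petrişan and Rot, which answers their open problem on the diagonal functor.

## 1. Setting and results

### 1.1 Definitions

Let $V=[0,1]$, with its usual order and truncated addition $\oplus$. Powers $V^k$ and $\mathbb R^k$ carry the maximum metric. Pseudometrics are $V$-valued unless stated otherwise. All functors are weak-pullback-preserving endofunctors of $\mathbf{Set}$. We write $\mathcal P$ for finite powerset and $\mathcal D$ for finitely supported distributions.

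A modality $\tau:FV\to V$ is *well-behaved* if, for all $p,q:X\to V$:

- $p\le q$ implies $\tau\circ Fp\le\tau\circ Fq$;
- $\tau\circ F(p\oplus q)\le\tau\circ Fp+\tau\circ Fq$;
- $\tau^{-1}(0)$ is the image of $F\{0\}$.

A *coupling* of $s,t\in FX$ is an element $z\in F(X\times X)$ with $F\pi_1(z)=s$ and $F\pi_2(z)=t$. For well-behaved $\tau$ put
$$W_\tau(d)(s,t)=\inf_z\tau(Fd(z)),\qquad \inf\emptyset=\infty .$$
The *coupling-based lifting* is $\min(1,W_\tau)$. It sends pseudometrics to pseudometrics [1].

A *$k$-ary modality* is any map $\gamma:F(V^k)\to V$. A set $\Gamma$ of these defines the *codensity lifting*
$$K_\Gamma(d)(s,t)=\sup\{|\gamma(Ff(s))-\gamma(Ff(t))| : \gamma\in\Gamma,\ f:(X,d)\to V^k\text{ nonexpansive}\}.$$

The **arity** $\operatorname{ar}(F,\tau)$ is the least $k\ge0$ such that $K_\Gamma=\min(1,W_\tau)$ for some set $\Gamma$ of $k$-ary modalities. It is $\infty$ if there is no such finite $k$. A *correspondence* in the sense of [2] exists exactly when the arity is at most $1$. It is a *duality* if one can take $\Gamma=\{\tau\}$.

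### 1.2 Previous results

- Humeau, Petrişan and Rot [2] construct correspondences for products and coproducts of constants, the identity, $\mathcal P$, and $\mathcal D$ with a multiple of the expectation $\mathbb E$. This includes $\mathcal P(A+B\times X)$. They prove a converse for coproducts, but only an inequality for products. They ask whether $(X\times X,\oplus)$ has a correspondence.
- Wild and Schröder [3] and Goncharov et al. [4] prove general representation theorems. These present coupling-based liftings using polyadic modalities, in general of unbounded arity. They therefore do not decide whether a correspondence exists.
- Wild et al. [5] prove duality for the Lévy–Prokhorov distance and for the convex powerset. They disprove it for the $p$-Wasserstein distance with $p>1$. Duality for lax couplings is studied in [6].
- Duality fails for the diagonal functor [1]. Codensity liftings along composite modalities can fail to be compositional for combinations of $\mathcal P$ and $\mathcal D$ [7].

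These negative results concern prescribed modalities. The lower bounds below apply to all sets of modalities of a given arity.

### 1.3 New results

Call a well-behaved $\rho:\mathcal DV\to V$ *homogeneous* if $\rho(\operatorname{law}(cZ))=c\,\rho(\operatorname{law}Z)$ for $c\in[0,1]$. Examples are $\mathbb E$, the maximum of the support, and all normalised rearrangement-invariant norms, such as $L^p$, Orlicz and Lorentz norms.

Consider the grammar
$$F::=A\mid \mathrm{Id}_c\mid\textstyle\prod_iF_i\mid\coprod_iF_i\mid\mathcal P_c(F)\mid\mathcal D_\rho(F).$$
Here $A$ and the index sets are arbitrary nonempty sets, $0<c\le1$, and $\rho$ is homogeneous. An expression denotes a functor together with a modality $\tau_F$, given in the six cases by
$$0,\qquad r\mapsto cr,\qquad \sup_i\tau_{F_i}\circ\pi_i,\qquad[\tau_{F_i}]_i,\qquad c\max\circ\,\mathcal P\tau_F,\qquad\rho\circ\mathcal D\tau_F ,$$
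with $\max\emptyset=0$. These modalities are well-behaved by induction.

An expression $G$ is *polynomial* if no $\mathrm{Id}$ occurs under a $\mathcal P$ or a $\mathcal D$. Distributing products over coproducts then gives
$$GX\cong\coprod_{j\in J}X^{I_j},\qquad\tau_G(j,r)=\sup_{i\in I_j}c_{ji}r_i,\qquad 0<c_{ji}\le 1.\tag{1}$$
Put $\deg G=\sup_j|I_j|$ and $\operatorname{lab}G=|\{j:I_j\ne\emptyset\}|$, both in $\mathbb N\cup\{\infty\}$. If $G$ is not polynomial, put $\deg G=\infty$.

**Theorem 1 (the full grammar).** Constants have arity $0$ and $\mathrm{Id}_c$ has arity $1$. The arity of a product or coproduct is the supremum of the arities of its components. Moreover,
$$\operatorname{ar}\mathcal P_c(G)=\deg G,\qquad
\operatorname{ar}\mathcal D_\rho(G)=\begin{cases}0&\text{if }\deg G=0,\\ \operatorname{lab}G&\text{if }\deg G=1\text{ and }\rho=c\,\mathbb E,\\ 1&\text{if }\deg G=1\text{ and }\rho=c\max,\\ \infty&\text{otherwise.}\end{cases}$$

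For example, $\mathcal P(X^n)$ has arity exactly $n$, and $\mathcal D_{\max}(B\times X)$ has a correspondence for every $B$. The expressions $\mathcal{PP}$, $\mathcal{PD}$, $\mathcal{DP}$, $\mathcal{DD}$ and $\mathcal D(X\times X)$ have infinite arity.

The theorem also corrects a claim in [2]. The last grammar there includes $\mathcal D(A+B\times X)$, on the basis of an isomorphism $\mathcal D(\coprod_{i\in I} F_i)\cong\mathcal D(I)\times\prod_i\mathcal DF_i$. This isomorphism fails, already for $\mathcal D(1+X)$ at $X=\emptyset$. With the expectation modality, a correspondence exists only if $|B|\le1$.

The hardest case of Theorem 1 is the following.

**Theorem 2 (distributions).** For homogeneous $\rho$, the arity of $(\mathcal D,\rho)$ is $1$ if $\rho$ is a multiple of $\mathbb E$ or of $\max$, and is $\infty$ otherwise. Duality holds exactly for the multiples of $\mathbb E$.

In particular, for $1<p<\infty$, no set of modalities of bounded arity presents the $p$-Wasserstein lifting.

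For products, let $F=F_1\times\dots\times F_n$, where each $F_i$ is finitary and $F_i1\cong1$. The latter normalisation is also made in [2], by splitting functors into coproducts. Let $\tau$ be any well-behaved modality for $F$. Regard $\varepsilon\in V$ as a map $1\to V$, and put $\omega(\varepsilon)=\tau(F\varepsilon(*))$. Call $\tau$ *continuous* if $\omega(\varepsilon)\to0$ as $\varepsilon\to0$. For $S\subseteq\{1,\dots,n\}$, define $\tau_S$ on $\prod_{i\in S}F_iV$ by inserting the element of $F_i\{0\}$ in each position $i\notin S$.

**Theorem 3 (converse for products).** Let $\tau$ be continuous.

1. If $\operatorname{ar}(F,\tau)\le k$, then $W_\tau(d)(s,t)=\max_{|S|\le k}W_{\tau_S}(d)(s_S,t_S)$.
2. $(F,\tau)$ has a correspondence if and only if every $(F_i,\tau_{\{i\}})$ has one and $W_\tau$ is the maximum of their liftings.
3. If every $F_i$ is the identity, the arity is the least $k$ such that $\tau(r)=\max_{|S|\le k}\tau_S(r_S)$ for all $r\in V^n$.

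Taking $r=(1/n,\dots,1/n)$ in part 3 shows that $(X^n,\oplus)$ has arity exactly $n$. Thus **$(X\times X,\oplus)$ has no correspondence**, even with arbitrary unary modalities. This answers the question of [2].

All results concern the quantale $[0,1]$. Continuity cannot be dropped from Theorem 3 (Section 5), nor homogeneity from Theorem 2 (Section 6).

## 2. Three lemmas

The *shape* of $s\in FX$ is its image in $F1$. The first lemma is standard.

**Lemma 4.** Let $g:X\to Y$ and $s,t\in FX$. Every coupling of $Fg(s),Fg(t)$ is the image of a coupling of $s,t$. Hence
$$W_\tau(e\circ(g\times g))(s,t)=W_\tau(e)(Fg(s),Fg(t)),$$
and $s,t$ have a coupling exactly when they have the same shape.

*Proof.* The set $X\times Y$ is the pullback of $g$ and $\pi_1:Y\times Y\to Y$. The set $X\times X$ is the pullback of $\pi_2:X\times Y\to Y$ and $g$. Lift the coupling through these two squares. For the last assertion take $Y=1$. ∎

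For $f:X\to\mathbb R^k$ write $d_f(x,y)=\max_i|f_i(x)-f_i(y)|$. The next lemma is a bounded-arity form of the representation idea of [3, 4]. A two-valued analogue is due to Schröder [8], and Lipschitz pushforwards of Wasserstein distances are studied in [9].

**Lemma 5.** We have $\operatorname{ar}(F,\tau)\le k$ if and only if, for all $d,s,t$,
$$W_\tau(d)(s,t)=\sup\{W_\tau(d_f)(s,t): f:(X,d)\to V^k\text{ nonexpansive}\}.\tag{$S_k$}$$

*Proof.* The inequality $\ge$ always holds, by monotonicity. For different shapes both sides are $\infty$, and for equal shapes both are at most $1$. Let $m$ be the metric of $V^k$.

Suppose $K_\Gamma=\min(1,W_\tau)$. Testing with the identity of $V^k$ gives $|\gamma(a)-\gamma(b)|\le W_\tau(m)(a,b)$ for all $\gamma\in\Gamma$. By Lemma 4, $K_\Gamma(d)\le\sup_fW_\tau(d_f)$, which proves $(S_k)$.

Conversely, take $\gamma_a=\min(1,W_\tau(m)(a,-))$ for $a\in F(V^k)$. The triangle inequality, the choice $a=Ff(s)$ and Lemma 4 give
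$$\sup_a|\gamma_a(Ff(s))-\gamma_a(Ff(t))|=\min(1,W_\tau(d_f)(s,t)).$$
Now take the supremum over $f$. ∎

**Lemma 6 (crossing pairs).** Let $(x_i,y_i)$ be finitely many pairs in a real-valued pseudometric space. Put $r_i=d(x_i,y_i)$ and let $0<\eta\le\min_i r_i$. Suppose that for all $i\neq j$,
$$\max\{d(x_i,y_j)+d(x_j,y_i),\ d(x_i,x_j)+d(y_i,y_j)\}\le r_i+r_j-2\eta.$$
Then every nonexpansive $f$ into $\mathbb R^k$ satisfies $d_f(x_i,y_i)\le r_i-\eta$ for all but at most $k$ indices $i$.

*Proof.* Let $h$ be a coordinate of $f$ and put $a_i=h(y_i)-h(x_i)$. The two sums in the hypothesis bound $|a_i+a_j|$ and $|a_i-a_j|$ respectively. Hence $|a_i|+|a_j|\le r_i+r_j-2\eta$. So for each coordinate, at most one index has $|a_i|>r_i-\eta$. ∎

The *join* of finitely many nonempty finite pseudometric spaces $X_i$, of diameters $r_i$, is their disjoint union, with distance $\max(r_i,r_j)/2$ between points of different blocks $X_i$ and $X_j$. This is a pseudometric. Choose a diametral pair in each block of positive diameter. Lemma 6 applies to these pairs, with $\eta$ equal to half the least positive diameter.

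## 3. Proof of Theorem 2

The arity is never $0$, since distinct Dirac distributions can have positive distance. Section 4.2 gives unary modalities for $c\,\mathbb E$ and $c\max$. Duality for $c\,\mathbb E$ is the Kantorovich–Rubinstein theorem. It fails for $c\max$, because this modality cannot distinguish distributions with the same support.

It remains to prove the following: *if $(S_k)$ holds for some $k\ge1$ and $\rho$ is not a multiple of $\max$, then $\rho$ is a multiple of $\mathbb E$.*

### 3.1 The associated norm

Random variables are finitely valued unless stated otherwise, and we enlarge the probability space freely. For $Z\ge0$ put
$$\|Z\|=M\,\rho(\operatorname{law}(Z/M))/\rho(\delta_1),\qquad M>\max Z.$$
This does not depend on $M$. It depends only on the law of $Z$, is monotone, subadditive and positively homogeneous, and satisfies $\|1\|=1$.

We normalise $W_\rho$ in the same way. By rescaling, $(S_k)$ holds for all finite real-valued pseudometric spaces, with maps into $\mathbb R^k$.

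We use the standard inequality
$$\|\mathbb E[Z\mid Y]\|\le\|Z\|,\qquad\text{in particular}\quad \mathbb EZ\le\|Z\|.\tag{2}$$
To prove it, realise $Z$ as $h(Y,U)$, where $U$ is uniform on $\mathbb R/\mathbb Z$ and independent of $Y$, and each $h(y,-)$ is a step function. The variables $h(Y,U+j/N)$, for $0\le j<N$, all have the law of $Z$. Their average therefore has norm at most $\|Z\|$. It converges uniformly to $\mathbb E[Z\mid Y]$, and the norm is continuous under uniform convergence.

By (2), the set
$$\mathcal C=\{Z\ge0:\|Z\|=\mathbb EZ\}$$
is a convex cone closed under conditional expectations. We must show that it contains every $Z\geq 0$.

Let $\varphi(p)$ be the norm of the indicator of an event of probability $p$. It is nondecreasing, and $\varphi(p)\ge p$. If $\varphi(p)=1$ for all $p>0$, monotonicity gives $\|Z\|=\max Z$, which is excluded. So we can fix an integer $m>k$ with
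$$g:=1-\varphi(k/m)>0,\qquad\text{and put}\qquad\theta:=\frac{g}{32m}.$$
Note that $g\le1-k/m$. Below, $B$ denotes a Bernoulli variable of mean $1-k/m$, and $\xi$ denotes a fair random sign.

### 3.2 Spreading a value

**Lemma 7.** Let $Z\ge0$ be equal to a constant $z>0$ on an event $A$ of positive probability. Let $B$ and $\xi$ be independent of $(Z,1_A)$. Suppose that for all sufficiently small $\eta>0$,
$$\|Z-\eta z1_AB\|\le\mathbb EZ-g\eta z\,\mathbb P(A).\tag{3}$$
Then $Z+\theta z1_A\xi\in\mathcal C$.

*Proof.* Fix $0<\eta\le1/8$ satisfying (3).

*The space.* Take a block of points $x_1,\dots,x_m,y_1,\dots,y_m$ with
$$d(x_i,y_j)=z\Big(1+\frac{j-i}{8m}-\eta1_{i\ne j}\Big),\qquad d(x_i,x_j)=d(y_i,y_j)=\frac z2\quad(i\ne j).$$
The distances $d(x_i,y_j)$ lie in $[3z/4,9z/8]$, so the triangle inequality holds. For each value $w$ taken by $Z$ outside $A$, add a block of two points $x'_w,y'_w$ at distance $w$. Put different blocks at distance $2\max Z$, which exceeds all distances within blocks.

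Let $\mu$ give mass $\mathbb P(A)/m$ to each $x_i$ and mass $\mathbb P(\{Z=w\}\setminus A)$ to $x'_w$. Define $\nu$ in the same way on the points $y_i$ and $y'_w$.

*A cheap coupling.* For $i\ne j$ we have $d(x_i,y_j)+d(x_j,y_i)=2z-2\eta z$ and $d(x_i,x_j)+d(y_i,y_j)=z$. By Lemma 6, every nonexpansive $f$ into $\mathbb R^k$ has $d_f(x_i,y_i)\le z-\eta z$ for at least $m-k$ indices. The coupling $x_i\mapsto y_i$, $x'_w\mapsto y'_w$ therefore gives
$$W_\rho(d_f)(\mu,\nu)\le\|Z-\eta z1_AB\|.$$
By $(S_k)$ and (3), there is a coupling of $\mu,\nu$ whose random $d$-cost $C$ satisfies
$$\|C\|\le\mathbb EZ-\tfrac12g\eta z\,\mathbb P(A).\tag{4}$$

Each block has equal $\mu$-mass and $\nu$-mass, so the mass leaving it equals the mass entering it. Rerouting this mass within each block only lowers the cost. We may thus assume that the coupling respects the blocks. Then $C$ has the law of
$$Z+z1_A(Y-\eta1_{I\ne J}),\qquad Y=\frac{J-I}{8m},$$
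where $(I,J)$ is independent of $(Z,1_A)$ and each of $I,J$ is uniform on $\{1,\dots,m\}$.

*Extracting a fixed spread.* We have $\mathbb EY=0$. So (4) and $\mathbb EC\le\|C\|$ give $\mathbb P(I\ne J)\ge g/2$. It follows that
$$a:=\mathbb E\max(Y,0)=\tfrac12\mathbb E|Y|\ge\theta.$$
Choose a sign $\xi$, with $(I,J,\xi)$ independent of $(Z,1_A)$, such that
$$\mathbb E[\xi\mid I,J]=\frac\theta a\big(1_{Y>0}-\mathbb P(Y>0)\big).$$
Then $\mathbb E\xi=0$ and $\mathbb E[Y\xi]=\theta$, so $\mathbb E[Y\mid\xi]=\theta\xi$. Conditioning on $(Z,1_A,\xi)$ and using (2) and (4), we get
$$\|Z+\theta z1_A\xi\|\le\|Z+z1_AY\|\le\|C\|+\eta z\le\mathbb EZ+\eta z.$$
The law of the variable on the left does not depend on $\eta$, and its mean is $\mathbb EZ$. Let $\eta\to0$. ∎

### 3.3 Iterating the spread

Call $Z$ *interior* if there is $\varepsilon>0$ such that every $Z'$ with $|Z'-Z|\le\varepsilon$, on any extension of the probability space, lies in $\mathcal C$. This property depends only on the law of $Z$, and it implies $Z>0$.

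**Step 1: the constant $1$ is interior.** Since $1-\eta B=(1-\eta)+\eta(1-B)$, we have $\|1-\eta B\|\le1-g\eta$. Lemma 7 gives $1+\theta\xi\in\mathcal C$.

Suppose that $Z'$ has mean $1$ and $|Z'-1|\le\theta$. A sign $\xi$ with $\mathbb E[\xi\mid Z']=(Z'-1)/\theta$ is fair, so $Z'=\mathbb E[1+\theta\xi\mid Z']\in\mathcal C$. For any $Z'$ with $|Z'-1|\le\theta/3$, this applies to $Z'/\mathbb EZ'$. Hence $Z'\in\mathcal C$.

**Step 2: if $Z$ is interior and $\xi$ is independent of $Z$, then $Z(1+\theta\xi/2)$ is interior.** Suppose that $Z=z$ on an event $A$ of positive probability. For small $\eta$, the variable $Z-\eta z1_AB$ lies in $\mathcal C$. Its norm is therefore $\mathbb EZ-(1-k/m)\eta z\,\mathbb P(A)$, and (3) holds. By Lemma 7, for every uniformly small $R$,
$$Z+\tfrac\theta2z1_A\xi+R=\tfrac12(Z+\theta z1_A\xi)+\tfrac12(Z+2R)\in\mathcal C.$$
So $Z+\frac\theta2z1_A\xi$ is interior. Apply this successively to the level sets of the original $Z$, with independent signs. The result has the law of $Z(1+\theta\xi/2)$.

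**Step 3: conclusion.** For independent fair signs $\xi_i$, the products $M_n=\prod_{i\le n}(1+\theta\xi_i/2)$ lie in $\mathcal C$. Hence $\|M_n\|=\mathbb EM_n=1$. On the other hand,
$$\mathbb E\sqrt{M_n}=\Big(\tfrac12\sqrt{1+\theta/2}+\tfrac12\sqrt{1-\theta/2}\Big)^n\to0,$$
so $M_n\to0$ in probability.

Fix $p,\varepsilon\in(0,1)$. For large $n$ there is an event $A\supseteq\{M_n>\varepsilon\}$ of probability $p$. Then $\mathbb E[M_n1_A]\ge1-\varepsilon$, and (2) gives
$$1\ge\|\mathbb E[M_n\mid1_A]\|\ge(1-\varepsilon)\varphi(p)/p.$$
Thus $\varphi(p)\le p$ for all $p$. Subadditivity over level sets gives $\|Z\|\le\mathbb EZ$ for every $Z\ge0$. Together with (2), this proves Theorem 2. ∎

## 4. Proof of Theorem 1

### 4.1 Computing the liftings

Write $W_F$ for $W_{\tau_F}$. Couplings in a product are chosen componentwise, so its $W$ is the supremum of those of the components. In a coproduct, $W$ is that of the common summand, and is $\infty$ between different summands.

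It follows that $(S_k)$ holds for a product or coproduct of nonempty functors exactly when it holds for every component. For necessity in a product, hold the other coordinates fixed. This proves the rules for products and coproducts, and the argument allows arbitrary well-behaved modalities on the components.

Next, put $e=W_G(d)$. Then:

- $W_{\mathcal P_c(G)}(d)$ is $c$ times the Hausdorff distance for $e$.
- $W_{\mathcal D_\rho(G)}(d)(\mu,\nu)$ is the infimum of $\rho(\text{law of }e\text{ under }\pi)$, over the couplings $\pi\in\mathcal D(GX\times GX)$ of $\mu,\nu$ on whose support $e$ is finite.

Indeed, a coupling for the composite functor projects along $\langle G\pi_1,G\pi_2\rangle$ to a coupling over $GX\times GX$ of no greater cost. Conversely, a coupling over $GX\times GX$ of finite cost lifts: choose an $\varepsilon$-optimal $G$-coupling for each pair in its support. This raises the cost by at most $\varepsilon$. For $\mathcal P$, matching each point with a nearest point of the other set is optimal and gives the Hausdorff distance.

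### 4.2 Upper bounds and explicit modalities

We always include the *shape tests*, which are the indicator functions of the individual shapes. They give distance $1$ between different shapes and $0$ between equal shapes. They suffice for every expression without $\mathrm{Id}$. In the other cases we need only consider elements of equal shape.

For $\mathrm{Id}_c$ use $r\mapsto cr$ and the test function $d(x,-)$; arity $0$ is impossible because it forces $d_f=0$. For products, precompose the modalities of the components with the projections. For coproducts, extend them by $0$. These three constructions are from [2].

**(a) $\mathcal P_c(G)$ with $\deg G=k<\infty$.** In (1), identify each $I_j$ with a subset of $\{1,\dots,k\}$. For $U\in\mathcal PG(V^k)$ put
$$\gamma_j(U)=c\min_{(j,v)\in U}\ \max_{i\in I_j}c_{ji}\,(v_i)_i,$$
with value $0$ if the label $j$ does not occur in $U$.

Sets of equal shape contain the same labels. For nonexpansive $f$, the map $x\mapsto\max_ic_{ji}f_i(x_i)$ is nonexpansive for $e$ on the $j$th summand. Hence $K_\Gamma\le W$.

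For the reverse inequality, take nonempty $s,t$ of equal shape. By symmetry, assume that their Hausdorff distance is $\min_{b\in t}e(a,b)$ for some $a=(j,x)\in s$. Take $f_i=d(x_i,-)$ for $i\in I_j$, and $f_i=0$ otherwise. Then $\gamma_j$ is $0$ on the image of $s$, and is $c\min_{b\in t}e(a,b)$ on the image of $t$.

In the remaining two cases $\deg G=1$, so $GX=A+B\times X$, with $A$ possibly empty and weights $c_b$ for $b\in B$. Let $\mu_b$ be the restriction of $\mu$ to $\{b\}\times X$. Equal shape means that $\mu,\nu$ agree on $A$ and that $\mu_b,\nu_b$ have equal mass for every $b$.

**(b) $\mathcal D_{c\mathbb E}(G)$ with $B$ finite.** The distance is $c\sum_bc_bT_1(\mu_b,\nu_b)$, where $T_1$ is the least total transport cost. The Kantorovich–Rubinstein theorem [10] states that $T_1(\mu_b,\nu_b)$ is the maximum of $\int f_b\,d(\nu_b-\mu_b)$ over nonexpansive $f_b:X\to V$. The $f_b$ can be chosen independently. So it suffices to add the single $|B|$-ary modality
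$$\gamma(\lambda)=c\sum_{b\in B}c_b\int v_b\,d\lambda_b(v),\qquad\lambda\in\mathcal DG(V^B).$$

**(c) $\mathcal D_{c\max}(G)$.** The distance is $c\max_bc_bT_\infty(\mu_b,\nu_b)$, where $T_\infty$ is the least possible maximal displacement of a coupling. Use the unary quantile modalities
$$\gamma_{b,q}(\lambda)=c\,c_b\min\{v\in V:\lambda_b([0,v])\ge q\},\qquad b\in B,\ 0<q\le1,$$
with value $0$ if there is no such $v$. A coupling with displacement at most $r$ moves every quantile by at most $r$, so $K_\Gamma\le W$.

Conversely, let $r=T_\infty(\mu_b,\nu_b)>0$. No coupling is supported on $\{d<r\}$. By the weighted form of Hall's marriage theorem, some $S\subseteq\operatorname{supp}\mu_b$ satisfies
$$q:=\mu_b(S)>\nu_b\{y:d(S,y)<r\}.$$
Under $f=d(S,-)$, the $q$-quantile of $\mu_b$ is $0$ and that of $\nu_b$ is at least $r$. Hence $K_\Gamma\ge W$.

### 4.3 Test elements

Let $H$ be a subexpression of $G$. There is $\kappa\in(0,1]$ such that every nonempty $X$ admits an injection $\iota:HX\to GX$ with
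$$W_G(d)(\iota s,\iota t)=\kappa\,W_H(d)(s,t)\quad\text{for all }d,s,t.\tag{5}$$
To obtain it, compose coproduct injections, maps that fix the other coordinates of a product, singleton maps and Dirac maps, and apply Section 4.1.

Suppose that $G$ is not polynomial. Then it has a subexpression $\mathcal P_{c'}(H)$ or $\mathcal D_\sigma(H)$ in which $\mathrm{Id}$ occurs. Applying (5) inside and outside this subexpression embeds $\mathcal PX$ or $\mathcal DX$ into $GX$. The embedding multiplies the Hausdorff distance, or $W_\sigma$, by a constant $\kappa\in(0,1]$.

Let $\langle x_1,\dots,x_n\rangle\in GX$ be the image of $\{x_1,\dots,x_n\}$ or of $\frac1n\sum_i\delta_{x_i}$, respectively. Put $\kappa_n=\kappa$ in the first case and $\kappa_n=\kappa\,\sigma(\frac1n\delta_1+\frac{n-1}n\delta_0)>0$ in the second. For every pseudometric $d$ the following hold.

- **(N1)** Replacing one entry $x$ by $y$ moves the element by at most $\kappa_nd(x,y)$.
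- **(N2)** If an entry of one $n$-tuple is at distance at least $r$ from all entries of another, the two elements are at distance at least $\kappa_nr$.

Both are immediate for the Hausdorff distance. For distributions, (N1) follows by moving mass $1/n$ from $x$ to $y$. For (N2), every coupling moves mass at least $1/n$ by at least $r$.

### 4.4 Lower bounds for powersets

Let $\deg G>k$. We refute $(S_k)$. For $a\in GX$, a nonempty finite $t\subseteq GX$ and any pseudometric $d'$,
$$W_{\mathcal P_c(G)}(d')(t\cup\{a\},t)=c\min_{b\in t}W_G(d')(a,b).\tag{6}$$

*Suppose $G$ is polynomial.* Choose $n=k+1$ coordinates of one summand, with weights $c_1,\dots,c_n$, and put $\varepsilon=\min_ic_i$. Let $X$ be the join of $n$ pairs $\{x_i,y_i\}$ of diameters $\varepsilon/c_i$. Let $a$ have entries $x_1,\dots,x_n$ in the chosen coordinates and arbitrary entries elsewhere. Let $t$ consist of the $n$ elements obtained by changing the $i$th chosen entry to $y_i$.

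Then (6) equals $c\min_ic_id'(x_i,y_i)$, which is $c\varepsilon$ for $d'=d$. By Lemma 6, every nonexpansive $f:X\to V^k$ shortens some pair by at least a fixed $\eta>0$. So $(S_k)$ fails.

*Suppose $G$ is not polynomial.* Let $X$ have $n=2^k+1$ points at mutual distance $1$. Let $a=\langle x_1,\dots,x_n\rangle$ list them all. Let $t$ consist of the elements obtained by replacing one entry by a different point. By (N2), the value of (6) for $d$ is at least $c\kappa_n$.

Any $f:X\to V^k$ sends two points into the same one of the $2^k$ subcubes of side $1/2$. By (N1), the value of (6) for $d_f$ is at most $c\kappa_n/2$. Again $(S_k)$ fails.

### 4.5 Lower bounds for distributions

Assume $\deg G\ge1$, so that $\mathrm{Id}$ occurs in $G$. By (5) and homogeneity, $W_{\mathcal D_\rho(G)}$ restricts to a positive multiple of $W_\rho$ on a copy of $\mathcal DX$. Thus
$$\operatorname{ar}\mathcal D_\rho(G)\ge\operatorname{ar}(\mathcal D,\rho)\ge1.$$
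By Theorem 2, only $\rho=c\,\mathbb E$ and $\rho=c\max$ remain.

*Suppose $\deg G=1$, $\rho=c\,\mathbb E$ and $\operatorname{lab}G>k$.* Choose distinct labels $b_1,\dots,b_n\in B$, with $n=k+1$. Let $X$ be the join of $n$ pairs $\{x_i,y_i\}$ of diameter $1$. Let $\mu$ be uniform on the elements $(b_i,x_i)$ and $\nu$ on the elements $(b_i,y_i)$. For any $d'$ their distance is $\frac cn\sum_ic_{b_i}d'(x_i,y_i)$. Every nonexpansive map into $V^k$ shortens some pair by at least $1/2$, so $(S_k)$ fails.

*Suppose $\deg G\ge2$.* We refute $(S_k)$ for every $k$. If $G$ is not polynomial, use the elements $\langle\ell,x\rangle$ of Section 4.3, and put $\alpha=\beta=\kappa_2$. If $G$ is polynomial, let $\langle\ell,x\rangle$ have entries $\ell,x$ in two coordinates of one summand, with weights $\alpha,\beta$, and fixed entries elsewhere.

In both cases, for any pseudometric $d'$, changing $\ell$ to $\ell'$ costs at most $\alpha d'(\ell,\ell')$, and changing $x$ to $x'$ costs at most $\beta d'(x,x')$.

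Put $m=k+1$ and $\varepsilon=\min(\alpha,\beta)/2$. Let $X$ consist of two blocks at distance $1$ from each other:

- Points $\ell_0,\dots,\ell_m$, with $d(\ell_0,\ell_i)=\varepsilon/\alpha$ and $d(\ell_i,\ell_j)=2\varepsilon/\alpha$ for distinct $i,j\ge1$.
- Points $x_0,\dots,x_m,y_0,\dots,y_m$, with $d(x_i,y_j)=2\varepsilon/\beta$ if $i=j$, $i=0$ or $j=0$. All other pairs of distinct points in this block are at distance $\varepsilon/\beta$.

Within each block the nonzero distances differ by a factor of at most $2$ and are at most $1$. So $d$ is a metric. For $\ell,\ell'$ in the first block and $x,x'$ in the second, (1) or (N2) gives
$$W_G(d)(\langle\ell,x\rangle,\langle\ell',x'\rangle)\ge\max\{\alpha d(\ell,\ell'),\,\beta d(x,x')\}.\tag{7}$$
In particular, distinct such pairs give distinct elements. Put
$$L=\{\langle\ell_i,x_0\rangle,\langle\ell_i,x_i\rangle:0\le i\le m\},\qquad R=\{\langle\ell_i,y_0\rangle,\langle\ell_i,y_i\rangle:0\le i\le m\}.$$
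By (7), every element of $L$ is at distance at least $2\varepsilon$ from every element of $R$. Indeed, either the second entries are $2\varepsilon/\beta$ apart, or the first entries are $\ell_i,\ell_j$ with distinct $i,j\ge1$.

Now let $f:X\to V^k$ be nonexpansive. Lemma 6, applied to the pairs $(x_i,y_i)$ with $i\ge1$ and $\eta=\varepsilon/\beta$, gives an index $i\ge1$ with $d_f(x_i,y_i)\le\varepsilon/\beta$.

For $\rho=c\,\mathbb E$, let $\mu$ and $\nu$ be uniform on the elements $\langle\ell_j,x_j\rangle$ and $\langle\ell_j,y_j\rangle$ respectively, for $1\le j\le m$. Their distance is at least $2c\varepsilon$ for $d$, and at most $c\varepsilon(2-1/m)$ for $d_f$.

For $\rho=c\max$, let $\mu$ be uniform on $(L\cup R)\setminus\{\langle\ell_0,y_0\rangle\}$, and $\nu$ on $(L\cup R)\setminus\{\langle\ell_0,x_0\rangle\}$. Since $\mu(L)>\nu(L)$, their distance for $d$ is at least $2c\varepsilon$. For $d_f$, each step of the path
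$$\langle\ell_0,x_0\rangle,\ \langle\ell_i,x_0\rangle,\ \langle\ell_i,x_i\rangle,\ \langle\ell_i,y_i\rangle,\ \langle\ell_i,y_0\rangle,\ \langle\ell_0,y_0\rangle$$
costs at most $\varepsilon$. Shifting each atom of $\mu$ on this path by one step turns $\mu$ into $\nu$. So their distance for $d_f$ is at most $c\varepsilon$.

In both cases $(S_k)$ fails. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 3

For maps $p_i:Y_i\to V$ and elements $z_i\in F_iY_i$, consider the value
$$\tau(F_1p_1(z_1),\dots,F_np_n(z_n)).$$
The $p_i$ combine into a single map on $\coprod_iY_i$. The axioms for $\tau$ therefore show that this value is monotone and subadditive in the tuple $(p_i)$. It follows that each $\tau_S$ is well-behaved. It also follows that changing each $p_i$ uniformly by at most $\varepsilon$ changes the value by at most $\omega(\varepsilon)$.

**Part 1.** Fix $(X,d)$ and $s,t\in FX$. By Lemma 4 we may assume that $X$ is nonempty. Since $F_i$ is finitary, we may regard $s_i,t_i$ as elements of $F_iX_i$ for a nonempty finite $X_i\subseteq X$. For pseudometrics $e_i$ on the sets $X_i$, put
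$$\Phi(e_1,\dots,e_n)=\inf\tau(F_1e_1(z_1),\dots,F_ne_n(z_n)),$$
where $z_i\in F_i(X_i\times X_i)$ ranges over the couplings of $s_i,t_i$. These exist because $F_i1\cong1$. By the first paragraph, $\Phi$ is monotone and continuous.

For any pseudometric space $(Y,e)$ and maps $g_i:X_i\to Y$, Lemma 4 gives
$$W_\tau(e)\big((F_ig_i(s_i))_i,(F_ig_i(t_i))_i\big)=\Phi\big((e\circ(g_i\times g_i))_i\big).\tag{8}$$
In particular, $w:=W_\tau(d)(s,t)$ equals $\Phi(d_1,\dots,d_n)$, where $d_i$ is the restriction of $d$ to $X_i$. Replacing $d_i$ by $0$ for all $i\notin S$ gives the value $W_{\tau_S}(d)(s_S,t_S)$. This value is therefore at most $w$, for every $S$.

The tuples of pseudometrics $e_i\le d_i$ with $\Phi(e_1,\dots,e_n)=w$ form a nonempty compact set. Choose one that minimises the sum of all distances, and let $Y$ be the join of the spaces $(X_i,e_i)$.

The nonexpansive maps $Y\to V^k$ form a compact set. By $(S_k)$, (8) and continuity, there is such a map $f$ with
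$$\Phi(d_f|_{X_1},\dots,d_f|_{X_n})=w.$$
Since $d_f|_{X_i}\le e_i$, minimality forces $f$ to be isometric on every block. By Lemma 6, the set $S=\{i:e_i\ne0\}$ has at most $k$ elements. Monotonicity now gives
$$w=\Phi(e_1,\dots,e_n)\le W_{\tau_S}(d)(s_S,t_S),$$
which proves part 1.

**Part 2.** Combine part 1 for $k=1$ with the product rule of Section 4.1.

**Part 3.** Here $W_\tau(d)(x,y)=\tau((d(x_i,y_i))_i)$, and every $r\in V^n$ occurs as such a vector of distances. So the condition is necessary by part 1. Conversely, for $|S|\le k$, the map $f=(d(x_i,-))_{i\in S}$, padded with zeros, preserves $d(x_i,y_i)$ for all $i\in S$. Hence the condition implies $(S_k)$. ∎

**Continuity is needed.** On $X\times X$, take the well-behaved modality $\tau(r_1,r_2)=\frac12|\{i:r_i>0\}|$. All but at most two convex combinations of $d(x_1,-)$ and $d(x_2,-)$ separate each of the pairs $(x_i,y_i)$ that is at positive distance. So $(S_1)$ holds, although $\tau$ is not the maximum of its two restrictions.

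## 6. Further correspondences on distributions

Without homogeneity, $\mathcal D$ has more correspondences. Fix an integer $N\ge1$ and reals $0<\alpha\le\beta$, and put
$$\psi(r)=|\{j\in\{0,\dots,N-1\}:r\ge\alpha+j\beta\}|,$$
$$\tau_\psi(\operatorname{law}Z)=\min\big(1,\ \inf\{\varepsilon>0:\mathbb E\,\psi(Z/\varepsilon)\le\varepsilon\}\big).$$
For $N=\alpha=1$ the lifting is the Lévy–Prokhorov distance, for which [5] proves the stronger property of duality.

**Proposition 8.** For all such $N,\alpha,\beta$, the modality $\tau_\psi$ is well-behaved and $(\mathcal D,\tau_\psi)$ has a correspondence.

*Proof.* Monotonicity and the condition on $\tau_\psi^{-1}(0)$ are immediate. Subadditivity follows from $(Z+Z')/(\varepsilon+\varepsilon')\le\max(Z/\varepsilon,Z'/\varepsilon')$.

For $r\ge0$ and integers $n\le N$ we have
$$\psi(r)\ge n\iff r\ge\alpha+(n-1)\beta.\tag{9}$$
For $n\le0$ both sides are true, because $\alpha\le\beta$.

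Let $0<\varepsilon<W_{\tau_\psi}(d)(\mu,\nu)$. Then every coupling has $\mathbb E\,\psi(d/\varepsilon)>\varepsilon$. A finite transport problem with integer costs has an integer optimal dual solution, by linear programming duality and total unimodularity. So there are integer-valued functions $u$ on $\operatorname{supp}\mu$ and $v$ on $\operatorname{supp}\nu$ with
$$v(y)-u(x)\le\psi(d(x,y)/\varepsilon),\qquad\int v\,d\nu-\int u\,d\mu>\varepsilon.$$

Put $h(w)=\min_{x\in\operatorname{supp}\mu}(\varepsilon\beta u(x)+d(x,w))$. This function is nonexpansive, so a translate of it takes values in $V$. On the two supports we have $h(x)\le\varepsilon\beta u(x)$ and, by (9), $h(y)\ge\varepsilon(\alpha+(v(y)-1)\beta)$. Applying (9) again gives
$$\psi(d_h(x,y)/\varepsilon)\ge v(y)-u(x).$$
So every coupling has $\mathbb E\,\psi(d_h/\varepsilon)>\varepsilon$, and therefore $W_{\tau_\psi}(d_h)(\mu,\nu)\ge\varepsilon$. This proves $(S_1)$. ∎
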